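\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dsum}{\sideset{}{^*}\sum}

\begin{document}

\title{Exceptional Times for Connectivity in the Dynamical Discrete Web of an Arbitrary Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete web of a random walk on $\Z^d$ is the forest formed by coalescing copies of the walk, one started from each point of space-time. In the dynamical discrete web, every step is resampled at rate one. We decide, for every step law and every dimension, whether there are exceptional times at which the number of trees changes. Let $u_n$ be the probability that two independent walks from the origin are together after $n$ steps. Exceptional times exist if and only if $\sum u_n^2<\infty$ and $\sum nu_n=\infty$. They then form a set of Hausdorff dimension $2-\max(\kappa,1/\kappa)$, where $\kappa=\liminf\log(1/u_n)/\log n$. For steps of finite variance, the web is always a single tree when $d=1$, breaks apart at exceptional times when $d=2$, merges into a single tree at exceptional times when $d=3,4$, and always has infinitely many trees when $d\ge5$. We also prove that every tree has one end at all times. No moment, symmetry or regularity assumption is made.
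\end{abstract}

\section{Introduction}

This paper determines which systems of coalescing random walks on $\Z^d$ keep their global geometry while their steps are continually resampled. The model is the dynamical discrete web (DyDW) of Howitt and Warren~\cite{HW}. Its exceptional times were first studied by Fontes, Newman, Ravishankar and Schertzer~\cite{FNRS}, for the simple walk on $\Z$. We begin by defining the model for a general step law. We then review what is known about it and about related models, and state our results.

\bigskip
{\bf The Discrete Web}

Let $\mu$ be a probability measure on $\Z^d$, $d\ge1$. Our only assumption is that the differences of points in its support generate $\Z^d$. Attach to the vertices $e=(x,n)\in\Z^d\times\Z$ independent variables $\xi_e$ of law $\mu$, and draw an arrow from $(x,n)$ to $(x+\xi_e,n+1)$. We call $n$ the level of $e$. The arrows form a forest, the \emph{discrete web}. Its paths are coalescing random walks, and two vertices belong to the same tree exactly when their paths meet.

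The assumption on $\mu$ is only a normalization. For any other non-degenerate law, the web splits into non-interacting copies of a web of the above type, after an affine change of coordinates. For instance, the web of~\cite{FNRS} on $\Z^2_{even}$ corresponds to the uniform law on $\{0,1\}$.

Let
\[
u_n=\sum_x\mu^{*n}(x)^2
\]
be the probability that two independent walks from the origin are together after $n$ steps. Almost surely the web is a single tree if $\sum u_n=\infty$ (the \emph{recurrent case}), and it has infinitely many trees if $\sum u_n<\infty$ (the \emph{transient case}). This dichotomy is classical; see~\cite{FLT} for a continuum version.

\bigskip
{\bf The Dynamical Discrete Web}

Give each vertex an independent Poisson clock of rate one. When the clock rings, replace the arrow of that vertex by a fresh sample from $\mu$. This defines a stationary, reversible, right-continuous process $\omega^\tau=(\xi^\tau_e)_e$. We take the dynamical time $\tau$ in $[0,1]$; by stationarity our results extend to $[0,\infty)$.

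Let $\cN(\tau)$ be the number of trees at time $\tau$. Let $\cT$ be the set of \emph{exceptional times}, at which $\cN(\tau)$ differs from its almost sure value, $1$ or $\infty$. By Fubini's theorem, $\cT$ is Lebesgue null. Translations of $\Z^d\times\Z$ act ergodically and preserve $\cT$. Hence $\P(\cT\neq\emptyset)$ is $0$ or $1$, and the Hausdorff dimension $\dim_H\cT$ is a.s.\ constant.

\bigskip
{\bf Analogies With Other Dynamical Models}

Critical dynamical percolation has no exceptional times with an infinite cluster in high dimension~\cite{HPS}, but it has them on the triangular lattice~\cite{SS}, where their dimension is known~\cite{GPS}. For spherically symmetric trees, \cite{HPS} gives a necessary and sufficient condition.

In the dynamical random walk of~\cite{BHPS}, one resamples the increments of a single walk. For simple steps, transience then fails at exceptional times when $d=3,4$, on a set of dimension $(4-d)/2$, and it never fails when $d\geq5$. Hoffman~\cite{Ho} showed that recurrence fails at exceptional times when $d=2$. In that model an update translates the rest of the path. In the web it sends the walker onto different arrows, possibly for a long time. Another dynamics in which one update has a large effect is studied in~\cite{PR}.

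For the DyDW of the simple walk on $\Z$, it is shown in~\cite{FNRS} that recurrence and coalescence hold at all times (Theorem~2.1 and Remark~2.2 there), while the law of the iterated logarithm has exceptional times. Jenkins~\cite{J} found two-sided subdiffusive times and superdiffusive times. We know of no earlier result on exceptional times of the DyDW in dimension $d\ge2$ or for general step laws.

\bigskip
{\bf Main Results}

{\bf --Tameness and Existence of Exceptional Times.} Each of the two static phases splits in two.

\begin{teo}\label{main}
For every $\mu$, the following hold almost surely.
\begin{enumerate}
\item[(i)] If $\sum u_n^2=\infty$, then $\cN(\tau)=1$ for all $\tau$.
\item[(ii)] If $\sum u_n^2<\infty$ and $\sum u_n=\infty$, then $\cN(\tau)=1$ for almost every $\tau$, but $\cN(\tau)>1$ for some $\tau$.
\item[(iii)] If $\sum u_n<\infty$ and $\sum nu_n=\infty$, then $\cN(\tau)=\infty$ for almost every $\tau$, but $\cN(\tau)=1$ on a dense set of $\tau$.
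\item[(iv)] If $\sum nu_n<\infty$, then $\cN(\tau)=\infty$ for all $\tau$.
\end{enumerate}
\end{teo}

The series in (i) is the Green function at the origin of a walk on $\Z^{2d}$, made of two independent copies of the difference of two walkers. So the web is connected at a fixed time when one such copy is recurrent, and at all times when the pair of copies is recurrent. On $\Z$ the condition can be read off from the tails of $\mu$.

\begin{cor}\label{test}
Let $d=1$ and let $\xi$ have law $\mu$. The web is a.s.\ connected at all times if and only if
\[
\int_1^\infty\frac{dx}{x\,\E[\min(\xi^2,x^2)]}=\infty .
\]
\end{cor}

Finite variance is therefore sufficient but not necessary. If $\P(|\xi|>x)\asymp x^{-2}(\log x)^{c-1}$ with $c>0$, then exceptional times exist exactly when $c>1$.

{\bf --Hausdorff Dimension.} One formula covers both kinds of exceptional time.

\begin{teo}\label{dim}
Let $\kappa=\liminf_n\log(1/u_n)/\log n$. In cases (ii) and (iii), almost surely
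\[
\dim_H\cT=2-\max(\kappa,1/\kappa).
\]
In case (iii), the set $\{\tau:\cN(\tau)=1\}$ has this same dimension.
\end{teo}

For steps of finite variance, $u_n\asymp n^{-d/2}$, and we obtain the following table.
\begin{center}
\begin{tabular}{c|c|c|c}
$d$ & typical time & exceptional times & $\dim_H\cT$\\ \hline
$1$ & one tree & none & \\
$2$ & one tree & several trees & $1$\\
$3$ & infinitely many trees & one tree occurs & $1/2$\\
$4$ & infinitely many trees & one tree occurs & $0$\\
$\ge5$ & infinitely many trees & none &
\end{tabular}
\end{center}
For symmetric steps on $\Z$ with $\mu(x)\asymp|x|^{-1-\alpha}$ and $0<\alpha<2$, we have $u_n\asymp n^{-1/\alpha}$. Exceptional times then exist if and only if $\alpha\ge1/2$. Their dimension is $2-\alpha$ for $\alpha\geq1$ and $2-1/\alpha$ for $\alpha\le1$.

{\bf --Ends.} Unlike the number of trees, the number of their ends never changes.

\begin{teo}\label{ends}
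For every $\mu$, almost surely, at all times every vertex is reached by the paths of only finitely many vertices. Thus every tree has one end, and there is never a bi-infinite path.
\end{teo}

As in~\cite{SS,FNRS}, existence follows from a second moment argument based on a decorrelation estimate. The estimates of~\cite{FNRS,J} concern particular events and use Brownian approximation, which is not available here. Proposition~\ref{decor} below applies to every square-integrable functional of two paths up to their meeting. To prove it, we freeze the paths at one dynamical time and apply Nash's method~\cite{N} to a walk that sticks to them. Reaching the exact threshold $\sum u_n^2<\infty$ also requires a second moment bound for the potential kernel of an arbitrary walk, Lemma~\ref{rw}(c).

\bigskip
{\bf Notation}

Let $\zeta$ be the difference of two independent samples from $\mu$. Let $S_n$ be the walk from $0$ with steps distributed as $\zeta$, and put $p_n(z)=\P(S_n=z)$, so that $u_n=p_n(0)$. Set
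\[
\chi(\theta)=\E e^{i\theta\cdot\zeta}\in[0,1],\qquad \psi=1-\chi,\qquad h(\lambda)=\int\one\{\psi\le\lambda\}.
\]
Integrals in $\theta$ are over $[-\pi,\pi)^d$, with normalized Lebesgue measure. Since $p_n(z)=\int\chi^n\cos(\theta\cdot z)$, the sequence $u_n$ is non-increasing and $p_n(z)\le u_n$. For $n\geq1$ put
\[
G_n=\sum_{j<n}u_j,\qquad v_n=G_n/n,\qquad q_n=\P(S_j\ne0\text{ for }1\le j\le n),
\]
and let $v_0=q_0=1$. Then $v_n$ is non-increasing and $v_n\le2v_{2n}$. We write $\sum^*$ for a sum over $1,2,4,8,\dots$. By Hardy's inequality and $v_n\ge u_n$,
\begin{equation}\label{hardy}
\sum u_n^2<\infty\iff\sum v_n^2<\infty\iff\dsum_n G_n^2/n<\infty .
\end{equation}

Given $z\in\Z^d$, let $X^\tau$ and $Y^\tau$ be the paths from $(0,0)$ and $(z,0)$ at time $\tau$. Let $D^\tau=Y^\tau-X^\tau$, and let $T^\tau=T_z^\tau$ be the level at which the two paths meet. We omit $\tau$ when it is $0$. Thus $D$ is distributed as $z+S$ stopped at the origin. The \emph{height} $H(e)$ of a vertex is the supremum of the lengths of the paths ending at $e$, and $\rho_n=\P(H(e)\ge n)$.

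We write $f\lesssim g$ for $f\le Cg$. The constant may depend on $\mu$, and on $z$ and $s$ when these have been fixed. The following estimates are proved in the Appendix.

\begin{lem}\label{rw}
The following hold for $n\geq1$, with implicit constants depending only on $\mu$.
\begin{enumerate}
\item[(a)] $G_n\asymp nh(1/n)+\int_{\psi>1/n}\psi^{-1}$ and $h(1/n)\lesssim u_n$. For $m\ge n$, $G_m\lesssim\sqrt{m/n}\,G_n$.
\item[(b)] $q_{n-1}\le1/G_n$, and $u_n-p_n(z)\le C_z(u_n-u_{n+1})$ for some finite $C_z$. The potential kernel $a(z)=\sum_{n\geq0}(u_n-p_n(z))$ is finite, and positive for $z\neq0$. It satisfies
\[
\E a(z+\zeta)=a(z)+\one\{z=0\},\qquad \P(T_z>n)\lesssim a(z)/G_n .
\]
\item[(c)] $\E\big(a(D_n)-a(z)\big)^2\lesssim G_n^2$, uniformly in $z$.
\item[(d)] $\rho_n\lesssim v_n$.
\end{enumerate}
\end{lem}

\section{Tameness}

In this section we prove parts (i) and (iv) of Theorem~\ref{main}, and Theorem~\ref{ends}. We start with a standard criterion.

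Call a function $F$ of the arrows \emph{local} if it takes finitely many values and, almost surely, $F^\tau=F(\omega^\tau)$ changes during $[0,1]$ only at the rings of finitely many clocks. Let $\omega^{(e)}$ be the configuration $\omega$ with the arrow at $e$ resampled, and put
\[
\cD(F)=\sum_e\E\big(F(\omega^{(e)})-F(\omega)\big)_+^2=\sum_e\E\big(F(\omega)-F(\omega^{(e)})\big)_+^2 .
\]

\begin{lem}\label{crit}
Let $F_N$ be local functions with values in $[0,1]$ that equal $1$ on an event $A$. If $F_N\to0$ a.s.\ and $\cD(F_N)\to0$, then a.s.\ $A$ occurs at no time.
\end{lem}
\begin{proof}
We use the decomposition of Lyons and Zheng~\cite{LZ}. Let $F$ be local with $\cD(F)<\infty$, and let $\mathcal LF=\sum_e\E[F(\omega^{(e)})-F(\omega)\mid\omega]$. Then
\[
M_\tau=F^\tau-F^0-\int_0^\tau\mathcal LF(\omega^r)\,dr
\]
is a martingale with $\E M_1^2=2\cD(F)$. Let $\hat M$ be the same martingale for the time-reversed process. Away from the jump times, $2(F^\tau-F^0)=M_\tau-\hat M_1+\hat M_{1-\tau}$. Doob's inequality gives $\E\sup_\tau(F^\tau)^2\lesssim\E F^2+\cD(F)$. Apply this to $F_N$.
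\end{proof}

\subsection{Coalescence}

Fix $z\ne0$. Each arrow takes finitely many values during $[0,1]$, so every function of $T\wedge N$ is local.

\begin{lem}\label{flux}
Let $g(n)=\sum_{1\le j\le n}w_j$, where $w\ge0$ has finite support. Then
\[
\cD(g(T))\lesssim\sum_{i\le j}w_iw_j\,\frac{i}{G_iG_j}.
\]
\end{lem}
\begin{proof}
Only arrows on $X$ or $Y$ at a level $k<T$ can affect $T$. Suppose we resample the arrow at $(X_k,k)$; the case of $Y$ is the same. The new path rejoins $X$ at level $k+R$, where $\P(R>j)=q_j$ and $R$ is independent of the arrows below level $k$. The new meeting level is at most $\max(T,k+R)$. Since $T>k$, the increase in $g(T)$ is at most $g(k+R)-g(k)$. By Lemma~\ref{rw}(b),
\[
\cD(g(T))\le2\sum_{k\ge0}\P(T>k)\,\E\big(g(k+R)-g(k)\big)^2
\lesssim\sum_{i\le j}w_iw_j\sum_{0\le k<i}\frac1{G_{k+1}G_{j-k}} .
\]
We have $j/(j-k)\le i/(i-k)$. So by Lemma~\ref{rw}(a), the inner sum is at most a constant times
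\[
\frac1{G_iG_j}\sum_{0\le k<i}\frac{i}{\sqrt{(k+1)(i-k)}}\lesssim\frac{i}{G_iG_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Take $w_j=v_j^2\one\{j\le N\}$. Lemma~\ref{flux} and Hardy's inequality give
\[
\cD(g(T))\lesssim\sum_{j\le N}v_j\cdot\frac1j\sum_{i\le j}v_i\le2\sum_{j\le N}v_j^2=2g(N).
\]
By (\ref{hardy}), $g(N)\to\infty$. Also $T<\infty$ a.s., because $\sum u_n=\infty$. Thus Lemma~\ref{crit} applies to $F_N=g(T)/g(N)$ and $A=\{T=\infty\}$. There are countably many pairs of vertices on a common level, so a.s.\ all paths meet at all times.
\end{proof}

\subsection{Infinitely Many Trees}

The case $s=0$ of the next proposition is Theorem~\ref{main}(iv). The case $s=1$ recovers the typical value of $\cN$ in the transient case.

\begin{prop}\label{cover}
Suppose that $0\le s\le1$ and $\sum n^{1-s}u_n<\infty$. Then a.s.\ the set $\{\tau:\cN(\tau)<\infty\}$ has zero $s$-dimensional Hausdorff measure. For $s=0$ it is empty.
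\end{prop}
\begin{proof}
The set $\{\tau:T_z^\tau=n\}$ has expected length at most $p_n(z)$. The process can leave it only when one of the $2n$ clocks on the two paths rings. So its expected number of components is at most $(2n+1)p_n(z)$, and it can be covered by intervals of length $1/n$ whose expected number is at most $4np_n(z)$.

By dominated convergence, $\sum_nn^{1-s}p_n(z)\to0$ as $z\to\infty$. Choose distinct points $z_1,z_2,\dots$ such that
\[
\sum_{i<j}\sum_nn^{1-s}p_n(z_j-z_i)<\infty .
\]
Collect the covering intervals $I$ for all $n$ and all pairs of starting points $(z_i,0),(z_j,0)$. Almost surely $\sum|I|^s<\infty$. If $\cN(\tau)<\infty$, then infinitely many of these pairs meet at time $\tau$, so $\tau$ lies in infinitely many of the intervals. Both claims follow.
\end{proof}

\subsection{Ends}

\begin{proof}[Proof of Theorem~\ref{ends}]
Let $o=(0,0)$. On average an arrow takes at most two values during $[0,1]$. Consider the vertices at level $-k$ from which $o$ can be reached using any of these values. Their expected number is at most $2^k$. Hence in-degrees are finite at all times, and functions of $H(o)\wedge N$ are local. It remains to show that $H(o)$ is finite at all times.

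Let $g(n)=\sum_{1\le j\le n\wedge N}1/j$. Resampling a vertex $e$ at level $-k$ can decrease $H(o)$ only if the old path from $e$ passes through $o$ and the new path does not. By translation invariance, the probabilities of this event sum to $q_k$ over the level. The event is independent of $H(e)$.

When it occurs, the new height of $o$ is at least $k-1$. The old height is at most the larger of the new height and $k+H(e)$. Therefore
\[
\cD(g(H(o)))\le\sum_{k=1}^Nq_k\,\E\big(g(k+H(o))-g(k-1)\big)^2
\le2\sum_{k=1}^Nq_k\sum_{j\ge k}\frac{\rho_{j-k}}j\sum_{i=k}^j\frac1i .
\]
By Lemma~\ref{rw}(d), $\rho_{j-k}\lesssim v_{j-k+1}$. Up to a constant, the terms with $j<2k$ contribute at most $k^{-2}\sum_{m\le k}mv_m\le v_k$ to the sum over $j$. By Lemma~\ref{rw}(a), the other terms contribute at most a constant times
\[
v_k\sum_{j\ge2k}\sqrt{k/j}\;\frac{1+\log(j/k)}{j}\lesssim v_k .
\]
Since $q_kv_k\le1/k$, we obtain $\cD(g(H(o)))\lesssim g(N)$. Also $H(o)<\infty$ a.s., because $\rho_n\to0$. Now apply Lemma~\ref{crit} to $F_N=g(H(o))/g(N)$.
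\end{proof}

\section{Sensitivity to the Dynamics}

Fix $z\neq0$ and $t\in(0,1]$. A prime denotes a quantity evaluated at dynamical time $t$. Let $\cF_k$ be generated by the arrow processes at levels below $k$.

A \emph{path martingale} is a square-integrable $(\cF_k)$-martingale $M$ such that each $M_k$ is a function of $(X_j,Y_j)_{j\le k\wedge T}$. Put $\Delta_k=M_{k+1}-M_k$ and $V_k=\E[\Delta_k^2\mid\cF_k]$. Then $V_k$ is a function of the two paths up to level $k$, and it vanishes on $\{T\le k\}$.

\begin{prop}\label{decor}
Let $r_k(t)=\min(1,v_k/t)$. For every path martingale and all $0\le l\le k$,
\begin{equation}\label{fine}
\E[\Delta_k\Delta_k']\lesssim r_{k-l}(t)\,\E\big[V_k\one\{T'>l\}\big].
\end{equation}
In particular,
\begin{equation}\label{coarse}
\Cov(M_n,M_n')\lesssim\sum_{k<n}r_k(t)\,\E\Delta_k^2 .
\end{equation}
If $u_n=O(n^{-3/2})$, the same bounds hold with $r_k(t)=\min(1,(kt)^{-3/2})$. The constants depend only on $\mu$.
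\end{prop}

So the variance created after level $n$ is decorrelated once $t$ is much larger than $v_n$. For the simple walk on $\Z$, $v_n\asymp n^{-1/2}$, which is the time scale of~\cite[Proposition~3.1]{FNRS}.

To prepare the proof, fix two sequences $(\gamma^1_j)_{j\in\Z}$ and $(\gamma^2_j)_{j\in\Z}$ in $\Z^d$ with $\gamma_j^1\ne\gamma_j^2$ for all $j$. Let $\Gamma_j=\{\gamma^1_j,\gamma^2_j\}$ and $\eta=1-e^{-t}$. The \emph{sticky walk} $Z$ is the following Markov chain. If $Z_j\notin\Gamma_j$, it takes a step of law $\mu$. If $Z_j=\gamma^i_j$, it moves to $\gamma^i_{j+1}$ with probability $1-\eta$, and otherwise takes a step of law $\mu$.

\begin{lem}\label{sticky}
Uniformly in $\gamma^1,\gamma^2,t,k$ and the starting point, $\P(Z_k\in\Gamma_k)\lesssim r_k(t)$, for either choice of $r_k$ allowed in Proposition~\ref{decor}.
\end{lem}

The proof uses an invariant measure with extra weight on the two paths. A similar measure, with extra weight on the diagonal, is used in~\cite{AABP} for a pair of walks on a finite graph. We also need an elementary iteration.

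\begin{lem}\label{iter}
Suppose that $b_1=1$ and $b_n\le(k/n)^{3/2}b_k$ for $n\le k$. Let $W_k$ be non-increasing with $W_0\le1$. Suppose that, for some integer $A\geq1$,
\[
W_{k+An}\le\max(Ab_n,W_k/4)\qquad(k\ge0,\ n\ge1).
\]
Then $W_k\le C_Ab_k$ for all $k\ge1$.
\end{lem}
\begin{proof}
Let $k_j=A(2^{j+1}-1)$. Since $b_n\le4b_{2n}$, induction gives $W_{k_j}\le Ab_{2^j}$. For $k_j\le k\le k_{j+1}$ we have $b_{2^j}\le(4A)^{3/2}b_k$. For $k\le A$ we have $b_k\ge A^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sticky}]
Let $b_n=v_n$ for the first choice of $r_k$, and $b_n=v_n\min(1,(nt)^{-1/2})$ for the second. Both sequences meet the conditions of Lemma~\ref{iter}. It suffices to prove that $\P(Z_k\in\Gamma_k)\lesssim b_k/t$ for $k\ge2$.

Put $c=(1-\eta)/\eta\lesssim1/t$ and $m_j=1+c\one_{\Gamma_j}$. The transition probabilities $P_j$ of $Z$ satisfy
\begin{equation}\label{kernel}
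m_j(x)P_j(x,y)=\mu(y-x)+c\sum_{i=1,2}\one\{x=\gamma^i_j,\ y=\gamma^i_{j+1}\}.
\end{equation}
Summing over $x$ gives $m_{j+1}(y)$. Moreover, the time reversal of $Z$ with respect to $(m_j)$ is again a sticky walk. It has reversed paths and step law $\mu(-\,\cdot)$, hence the same $\psi$.

Let $f_j(x)=\P(Z_j=x)/m_j(x)$, and let
\[
W_j=\sum_xm_j(x)f_j(x)^2=\|f_j\|_2^2+c\sum_if_j(\gamma_j^i)^2 .
\]
Then $W_0\le1$, $\|f_j\|_1\le1$ and $\sum_if_j(\gamma^i_j)\le\eta$. By (\ref{kernel}), $f_{j+1}=f_j*\mu$ off $\Gamma_{j+1}$, and
\[
(1+c)f_{j+1}(\gamma^i_{j+1})=(f_j*\mu)(\gamma^i_{j+1})+cf_j(\gamma^i_j).
\]
The inequality $(x+cy)^2\le(1+c)(x^2+cy^2)$ and Parseval's identity now give
\begin{equation}\label{dissip}
W_{j+1}\le W_j-\cE_j,\qquad\text{where }\ \cE_j=\|f_j\|_2^2-\|f_j*\mu\|_2^2=\int\psi|\hat f_j|^2 .
\end{equation}

Let $n\ge1$. Split the Fourier integrals at $\psi=1/n$, and use $|\hat f_j|\le1$, Cauchy--Schwarz and Lemma~\ref{rw}(a). This yields
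\[
\|f_j\|_2^2\le h(1/n)+n\cE_j,\qquad \|f_j\|_\infty^2\lesssim h(1/n)^2+G_n\cE_j .
\]
If $v_n\le t$, then $h(1/n)\lesssim t$ and $G_n\le nt$, so $W_j\lesssim h(1/n)+n\cE_j$. If $v_n>t$, then $c\sum_if_j(\gamma^i_j)^2\le\eta\le v_n$, so $W_j\lesssim v_n+n\cE_j$. In both cases
\begin{equation}\label{nash}
W_j\le C(b_n+n\cE_j).
\end{equation}
For the second choice of $b$, this uses $h(1/n)\lesssim u_n\lesssim n^{-3/2}\le b_n$ in the first case. In the second case it uses $nt<\sum u_j<\infty$, which gives $v_n\lesssim b_n$.

By (\ref{dissip}) and (\ref{nash}), $W_{j+1}\le(1-1/(2Cn))W_j$ as long as $W_j\ge2Cb_n$. Lemma~\ref{iter} therefore gives $W_j\lesssim b_j$.

Finally, let $l=\lfloor k/2\rfloor$ and $y\in\Gamma_k$. Let $\tilde f$ be the density, with respect to $m_l$, of the reversed walk at level $l$ when it starts from $y$ at level $k$. The bound just proved applies to that walk as well. Hence
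\[
\frac{\P(Z_k=y)}{m_k(y)}=\sum_xm_l(x)f_l(x)\tilde f(x)\lesssim\sqrt{b_l\,b_{k-l}}\lesssim b_k .
\]
Since $m_k(y)=1/\eta\lesssim1/t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decor}]
Let $C_k$ be the event that $\{X_k,Y_k\}$ and $\{X_k',Y_k'\}$ intersect. Off $C_k$, the increments $\Delta_k$ and $\Delta_k'$ use different vertices, so they are independent and centered given $\cF_k$. On $C_k$,
\[
\E[\Delta_k\Delta_k'\mid\cF_k]\le\sqrt{V_kV_k'}\le\tfrac12\big(V_k\one\{T'>l\}+V_k'\one\{T>l\}\big).
\]
By reversibility, it follows that $\E[\Delta_k\Delta_k']\le\E[V_k\one\{T'>l\}\one_{C_k}]$.

Condition on $X,Y$ up to level $k$ and on $X',Y'$ up to level $l$. This determines $V_k\one\{T'>l\}$, and we may assume that $T>k$. Under this conditioning, the time-$t$ arrows at levels $l,\dots,k-1$ are independent. They have law $\mu$ off $X$ and $Y$. On those two paths they are retained with probability $1-\eta$ and resampled otherwise. Thus each of $X'$ and $Y'$ continues as a sticky walk, with $\gamma^1=X$ and $\gamma^2=Y$ up to level $k$. By Lemma~\ref{sticky}, the conditional probability of $C_k$ is $\lesssim r_{k-l}(t)$. This proves (\ref{fine}).

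Both $M$ and $M'$ are $(\cF_k)$-martingales, so $\Cov(M_n,M_n')=\sum_{k<n}\E[\Delta_k\Delta_k']$. Taking $l=0$ gives (\ref{coarse}).
\end{proof}

\section{Existence of Exceptional Times}

In this section we prove parts (ii) and (iii) of Theorem~\ref{main}.

\subsection{The Recurrent Case}\label{rec}

Assume that $\sum u_n^2<\infty$ and $\sum u_n=\infty$. Fix $z\ne0$ and let $M_k=a(D_k)$. By Lemma~\ref{rw}(b) and (c), this is a path martingale with mean $a(z)>0$, and it is positive exactly on $\{T>k\}$. The same lemma and the Markov property give
\begin{equation}\label{block}
\E M_{2n}^2-\E M_n^2\lesssim\P(T>n)\,G_n^2\lesssim G_n .
\end{equation}
Inserting (\ref{block}) in (\ref{coarse}) would require $\sum u_n^2\log n<\infty$. To remove the logarithm we keep the indicator in (\ref{fine}).

\begin{lem}\label{second}
We have $\sup_N\int_0^1\E[M_N^0M_N^t]\,dt<\infty$.
\end{lem}
\begin{proof}
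Throughout the proof, $i,l,m,n$ are powers of two. Let $\Pi_n(t)=\P(T>n,\,T'>n)$. Apply (\ref{fine}) to the levels $2n\le k<4n$, conditioning at level $n$. By the Markov property and Lemma~\ref{rw}(c),
\[
\sum_{2n\le k<4n}\E\big[V_k\one\{T'>n\}\big]\le\E\big[(M_{4n}-M_n)^2\one\{T'>n\}\big]\lesssim G_n^2\,\Pi_n(t).
\]
Hence
\[
\int_0^1\E[M_N^0M_N^t]\,dt\lesssim1+\dsum_nK_n,\qquad K_n=\int_0^1\min(1,v_n/t)\,G_n^2\,\Pi_n(t)\,dt .
\]

To bound $\Pi_n$, consider the path martingale $Q_k=\P(T>n\mid\cF_k)$. Let $m\le n/2$. Applying Cauchy--Schwarz at level $m$, and Proposition~\ref{decor} to the later increments, gives
\[
\Pi_n(t)=\E[Q_nQ_n']\le\E Q_m^2+C\,\frac{v_m}t\,\P(T>n).
\]
By Lemma~\ref{rw}(b), $Q_m\lesssim M_m/G_n$. By (\ref{block}), $\E M_m^2\lesssim\sum^*_{i\le m}G_i$. Therefore
\begin{equation}\label{pi}
G_n^2\,\Pi_n(t)\lesssim\dsum_{i\le m}G_i+G_n\frac{v_m}t .
\end{equation}

Put $\beta_n=G_n/\sqrt n$. Since $\Pi_n(t)\lesssim1/G_n$, the range $t\le v_n$ contributes $\lesssim v_nG_n=\beta_n^2$ to $K_n$. The remaining range is the union of the intervals $(v_{2l},v_l]$ with $l\le n/2$. On such an interval, $t\ge v_l/2$ and $\int dt/t\le\log2$. There we use (\ref{pi}) with the largest $m\le\sqrt{ln}$. Lemma~\ref{rw}(a) gives $v_m/v_l\lesssim\sqrt{l/m}\lesssim(l/n)^{1/4}$. So
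\[
K_n\lesssim\beta_n^2+v_n\dsum_{l\le n/2}\bigg(\dsum_{i\le\sqrt{ln}}G_i+G_n(l/n)^{1/4}\bigg).
\]
A given $i$ appears for at most $1+2\log_2(n/i)$ values of $l$. Also $v_nG_i=\beta_n\beta_i\sqrt{i/n}$. Thus
\[
K_n\lesssim\dsum_{i\le n}\beta_n\beta_i\sqrt{i/n}\,\big(1+\log(n/i)\big).
\]
Using $2\beta_n\beta_i\le\beta_n^2+\beta_i^2$, we get $\sum^*K_n\lesssim\sum^*\beta_n^2$. This is finite by (\ref{hardy}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $J_N=\{\tau:T^\tau>N\}$. The variable $\int_0^1M_N^\tau\,d\tau$ has mean $a(z)$, and its second moment is bounded by Lemma~\ref{second}. Hence $\inf_N\P(J_N\ne\emptyset)>0$. By compactness, $\bigcap_N\overline{J_N}\neq\emptyset$ with positive probability.

As in~\cite{SS,FNRS}, the closures can be removed: almost surely
\begin{equation}\label{closure}
\bigcap_N\overline{J_N}=\bigcap_NJ_N\subset\cT .
\end{equation}
Indeed, each $T^\tau\wedge N$ is a right-continuous step function of $\tau$. So a point of the first set that is not in the second is a clock ring just before which $T=\infty$. There are countably many rings, and the configuration just before each of them has the stationary law. Under that law, $T<\infty$ a.s.

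Thus $\P(\cT\ne\emptyset)$ is positive, and hence equal to one.
\end{proof}

\subsection{The Transient Case}

Assume now that $\sum u_n<\infty$, so that $v_n\asymp1/n$. We prove a statement that will also give the dimension.

\begin{prop}\label{hit}
Let $0<s\le1$ satisfy $\sum n^su_n=\infty$. Let $\sigma$ be a non-atomic probability measure on $[0,1]$ such that
\begin{equation}\label{energy}
\iint r_k(|\tau-\tau'|)\,d\sigma(\tau)\,d\sigma(\tau')\lesssim(k+1)^{-s},
\end{equation}
for one of the choices of $r_k$ allowed in Proposition~\ref{decor}. Then a.s.\ the times with $\cN(\tau)=1$ contain a dense subset of the support of $\sigma$.
\end{prop}
\begin{proof}
Fix $z\ne0$. We first show that $\sigma\{\tau:T^\tau<\infty\}>0$ a.s. Put
\[
w_n=n^s\one\{n\le N\},\qquad \Lambda_N=\sum_nw_nu_n,\qquad f_k(y)=\sum_{n\ge0}w_{k+n}\,p_n(y).
\]
Then $\Lambda_N\to\infty$. For $y\ne0$ we have $\E f_{k+1}(y+\zeta)=f_k(y)$. Thus $M_k=f_{k\wedge T}(D_{k\wedge T})$ is a path martingale, and $M_N=0$ on $\{T>N\}$. By Lemma~\ref{rw}(b),
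\[
M_0\ge\Lambda_N-C_z\sum_nn(u_n-u_{n+1})=\Lambda_N-O(1).
\]

Next we bound $\E\Delta_k^2=\sum_{y\ne0}\P(D_k=y)\Var f_{k+1}(y+\zeta)$. Write $f_{k+1}=f^-+f^+$, where $f^-$ contains the terms with $n\le k$. Since $0\le\widehat{f^-}\le(2k+1)^s/\psi$ and $\int1/\psi=\sum u_n<\infty$,
\[
\sum_y\Var f^-(y+\zeta)=\int(1-\chi^2)\,|\widehat{f^-}|^2\lesssim(k+1)^{2s}.
\]
For $f^+$ we use a bound that is uniform in $y$:
\[
\|p_n(y+\zeta)-p_n(y)\|_{L^2(\P)}\le\int\chi^n\sqrt{2\psi}\lesssim n^{-1/2}u_{\lfloor n/2\rfloor}.
\]
As $\P(D_k=y)\le u_k$ for $y\ne0$, we obtain
\[
\E\Delta_k^2\lesssim(k+1)^{2s}u_k+\Big(\sum_{k<n\le N}n^{s-1/2}u_{\lfloor n/2\rfloor}\Big)^2 .
\]
Now (\ref{coarse}), (\ref{energy}) and Minkowski's inequality give
\[
\Var\int M_N^\tau\,d\sigma(\tau)\lesssim\sum_{k<N}(k+1)^su_k+\Big(\sum_{1\le n\le N}n^su_{\lfloor n/2\rfloor}\,\epsilon_n\Big)^2,
\]
where $\epsilon_n^2=n^{-1}\sum_{k<n}(k+1)^{-s}\to0$. The right side is $o(\Lambda_N^2)$. Chebyshev's inequality then shows that $\sigma\{\tau:T^\tau<\infty\}>0$ a.s.

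The same argument applies to the normalized restriction of $\sigma$ to any rational interval of positive mass. Clock rings form a $\sigma$-null set, and the set $\{\tau:T^\tau<\infty\}$ contains a neighborhood of each of its points that is not a ring. So this set a.s.\ contains an open dense subset of the support of $\sigma$. By translation invariance, the same is true for each of the countably many pairs of vertices on a common level. Baire's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $\sigma$ be Lebesgue measure. If $u_n=O(n^{-3/2})$, then (\ref{energy}) holds with $s=1$ for $r_k(t)=\min(1,(kt)^{-3/2})$, and Proposition~\ref{hit} applies.

Otherwise $u_n\ge n^{-3/2}$ for infinitely many $n$. Since $u_n$ is non-increasing, $\sum n^{3/4}u_n=\infty$. For $r_k(t)=\min(1,v_k/t)$, the integral in (\ref{energy}) is $O(k^{-1}\log k)$. So Proposition~\ref{hit} applies with $s=3/4$.
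\end{proof}

\section{Hausdorff Dimension of Exceptional Times}

We now prove Theorem~\ref{dim}. Lemma~\ref{rw}(a) gives $u_n\le v_n\lesssim n^{-1/2}$. Hence $\kappa\in[1/2,1]$ in case (ii), and the claimed dimension is $2-1/\kappa$. In case (iii), $\kappa\in[1,2]$, and the claimed dimension is $2-\kappa$.

\subsection{Lower Bound}

\emph{Case (ii).} Let $0<s<2-1/\kappa$. Take $M$ and $J_N$ as in Section~\ref{rec}, and let $d\sigma_N=M_N^\tau\,d\tau$. By (\ref{coarse}) and (\ref{block}),
\[
\E\iint\frac{d\sigma_N(\tau)\,d\sigma_N(\tau')}{|\tau-\tau'|^s}
\lesssim1+\dsum_nG_n\int_0^1\frac{\min(1,v_n/t)}{t^s}\,dt
\lesssim1+\dsum_n\frac{G_n^{2-s}}{n^{1-s}} .
\]
For every $\epsilon>0$ we have $G_n=O(n^{1-\kappa+\epsilon})$. Since $(2-s)(1-\kappa)<1-s$, the last series converges.

By the Paley--Zygmund and Markov inequalities, there are $C<\infty$ and $c>0$ with the following property. For every $N$, with probability at least $c$, the measure $\sigma_N$ has mass at least $1/C$ and $s$-energy at most $C$. With probability at least $c$, this happens for infinitely many $N$. A weak limit along such $N$ is a non-zero measure of finite $s$-energy carried by $\bigcap_N\overline{J_N}$. By (\ref{closure}) and the energy method, $\dim_H\cT\ge s$ with positive probability, and hence a.s.

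\medskip
\emph{Case (iii).} We use the following co-dimension principle~\cite[Lemma~3.4]{KPX}. Let $A$ be a jointly measurable random subset of $[0,1]$. If $A$ a.s.\ meets each fixed compact set of dimension greater than $s$, then $\dim_HA\ge1-s$ a.s.

We may assume that $\kappa<2$. Let $\kappa-1<s<1$. Then $\limsup n^{1+s}u_n=\infty$, so $\sum n^su_n=\infty$ by monotonicity. By Frostman's lemma, a compact set of dimension greater than $s$ carries a probability measure of finite $s$-energy. Since $r_k(t)\lesssim((k+1)t)^{-s}$, this measure satisfies (\ref{energy}). By Proposition~\ref{hit}, the compact set a.s.\ meets $\{\tau:\cN(\tau)=1\}$. Letting $s\downarrow\kappa-1$ shows that this random set has dimension at least $2-\kappa$.

\subsection{Upper Bound}

\emph{Case (ii).} Fix $z\ne0$. The set $\{\tau:T^\tau\ge n\}$ has expected length $\lesssim1/G_n$. The expected number of entrances into it is $\cD(\one\{T\ge n\})$, which is $\lesssim n/G_n^2$ by Lemma~\ref{flux}. So it can be covered by intervals of length $v_n$ whose expected number is
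\[
\lesssim\frac n{G_n^2}+\frac1{G_nv_n}=\frac{2n}{G_n^2}.
\]
The expected sum of the $s$-th powers of their lengths is therefore $\lesssim n^{1-s}/G_n^{2-s}$.

For every $\epsilon>0$, we have $G_n\ge nu_n\ge n^{1-\kappa-\epsilon}$ for infinitely many $n$. So if $2-1/\kappa<s\le1$, this bound tends to zero along a subsequence. By Fatou's lemma, $\dim_H\{\tau:T^\tau=\infty\}\le2-1/\kappa$ a.s. Finally, $\cT$ is a countable union of such sets, one for each pair of vertices on a common level.

\medskip
\emph{Case (iii).} If $2-\kappa<s\le1$, then $\sum n^{1-s}u_n<\infty$. Proposition~\ref{cover} gives $\dim_H\cT\le2-\kappa$. This completes the proof of Theorem~\ref{dim}.

\appendix
\section{Some Estimates on Random Walks (Proofs of Lemma~\ref{rw} and Corollary~\ref{test})}

Write $\phi_y(\theta)=1-\cos(\theta\cdot y)$, so that $\psi=\E\phi_\zeta$. The function $\sqrt{\phi_y(\theta)}$ is subadditive in both $y$ and $\theta$. Every $z$ is a sum of points in the support of $\zeta$, so $\phi_z\le C_z\psi$. In particular, $\psi$ vanishes only at the origin of the torus. Moreover $\sqrt\psi$ is subadditive, and so $\psi(2\theta)\le4\psi(\theta)$.

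Let $B(\lambda)=\{\psi\le\lambda\}$, and choose $\lambda_0\in(0,1)$ with $B(\lambda_0)\subset(-\pi/2,\pi/2)^d$. For $\lambda\le\lambda_0$, the map $\theta\mapsto2\theta$ sends $B(\lambda/4)$ injectively into $B(\lambda)$, with Jacobian $2^d\geq2$. Hence, for $f\ge0$,
\begin{equation}\label{double}
\int_{B(\lambda/4)}f(2\theta)\le\frac12\int_{B(\lambda)}f(\theta).
\end{equation}
In particular, $h(\lambda/4)\le h(\lambda)/2$.

\begin{proof}[Proof of Lemma~\ref{rw}(a)]
We have $G_n=\int(1-\chi^n)/\psi\asymp\int\min(n,1/\psi)$, which is the first claim. For $n\geq2$, $u_n\ge(1-1/n)^nh(1/n)$, which gives the second. For $m\ge n\ge1/\lambda_0$, (\ref{double}) yields
\[
G_m\lesssim G_n+\sum_{j\ge0}\min(m,4^{j+1}n)\,2^{-j}h(1/n)\lesssim G_n+\sqrt{mn}\,h(1/n)\lesssim\sqrt{m/n}\,G_n .
\]
The finitely many smaller values of $n$ only affect the constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rw}(b)]
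Decomposing at the last visit to the origin gives $1=\sum_{j<n}u_jq_{n-1-j}\ge G_nq_{n-1}$. Next,
\[
u_n-p_n(z)=\int\chi^n\phi_z\le C_z\int\chi^n\psi=C_z(u_n-u_{n+1}).
\]
So $a(z)=\int\phi_z/\psi$ is finite, and it is positive for $z\ne0$. Also $\E a(z+\zeta)-a(z)=\int\cos(\theta\cdot z)=\one\{z=0\}$.

For $0<r<1$, decomposing at the first visit to the origin gives
\begin{equation}\label{laplace}
\big(1-\E r^{T_z}\big)\sum_jr^ju_j=\sum_jr^j(u_j-p_j(z))\le a(z).
\end{equation}
With $r=1-1/(2n)$, the left side is at least $(1-e^{-1/2})\,\P(T_z>n)\,G_n/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rw}(c)]
\emph{Step 1: reduction to $\E a(S_n)^2$.} The paths from $0$ and $y+y'$ have met once both have met the path from $y$. Together with (\ref{laplace}) as $r\uparrow1$, this shows that $a$ is subadditive. Since $a$ is symmetric, $|a(z+y)-a(z)|\le a(y)$.

Let $\ell_k=\#\{j<k:z+S_j=0\}$. The process $a(z+S_k)-\ell_k$ is a martingale, and stopping it when $z+S$ hits the origin gives $a(D_k)$. As $\E\ell_n^2\le2G_n^2$,
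\[
\E\big(a(D_n)-a(z)\big)^2\le2\,\E a(S_n)^2+4G_n^2 .
\]
The left side increases with $n$. So it suffices to prove that $\E a(S_n)^2\lesssim G_n^2$ for $n\ge1/\lambda_0$.

Put $\lambda_j=4^{-j}/n$, $B_j=B(\lambda_j)$ and $h=h(1/n)$. By part (a), $a(y)\le a_0(y)+CG_n$, where $a_0(y)=\int_{B_0}\phi_y/\psi$. Since $nh\lesssim G_n$, it is enough to show that $\E a_0(S_n)^2\lesssim n^2h^2$.

\emph{Step 2: a pointwise bound.} Let $x_j=\int_{B_j}\phi_y$. We use the identity
\begin{equation}\label{trig}
4\phi_y(\theta)=\phi_y(2\theta)+2\phi_y(\theta)^2 .
\end{equation}
With (\ref{double}), it gives $8^{j+1}x_{j+1}\le8^jx_j+4\cdot8^j\int_{B_{j+1}}\phi_y^2$. Hence $x_j\le8^{-j}U(y)$ for all $j$, where
\[
U(y)=\int_{B_0}\phi_y+4\sum_{j\ge0}8^j\int_{B_{j+1}}\phi_y^2 .
\]
We also have $x_j\le2^{1-j}h$. Therefore
\[
a_0(y)\le\sum_j\frac{x_j}{\lambda_{j+1}}\le4n\sum_j\min\big(2^{j+1}h,\,2^{-j}U(y)\big)\lesssim n\sqrt{h\,U(y)} .
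\]
It remains to show that $\E U(S_n)\lesssim h$.

\emph{Step 3: a telescoping sum.} Let $\delta(\theta)=4\psi(\theta)-\psi(2\theta)\ge0$. The expectation $\E\phi_{S_n}=1-\chi^n$ lies between $n\psi-n^2\psi^2/2$ and $n\psi$. So (\ref{trig}) gives $2\,\E\phi_{S_n}^2\le n\delta+8n^2\psi^2$, and
\[
\E U(S_n)\le h+2n\sum_j8^j\int_{B_{j+1}}\delta+16n^2\sum_j8^j\lambda_{j+1}^2h
=3h+2n\sum_j8^j\int_{B_{j+1}}\delta .
\]
Let $I_j=8^j\int_{B_j}(\lambda_j-\psi)$. By (\ref{double}),
\[
I_j\ge2\cdot8^j\int_{B_{j+1}}\big(\lambda_j-\psi(2\theta)\big)=I_{j+1}+2\cdot8^j\int_{B_{j+1}}\delta .
\]
Summing over $j$ gives $2\sum_j8^j\int_{B_{j+1}}\delta\le I_0\le h/n$. Thus $\E U(S_n)\le4h$.
\end{proof}

For simple walks, the analogue of part (d) is due to Bramson and Griffeath~\cite{BG}. The proof below uses negative dependence, in the spirit of~\cite{BK}.

\begin{proof}[Proof of Lemma~\ref{rw}(d)]
Let $O=\{y:H((y,0))\ge k\}$. This is a stationary random set of density $\rho=\rho_k$, independent of the arrows at levels $\ge0$.

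Paths ending at distinct points of level $0$ use disjoint sets of arrows. Reimer's inequality~\cite{Re} states that, under a finite product measure, the probability that two events occur disjointly is at most the product of their probabilities. We apply it with the paths restricted to a box and then let the box grow. It follows that two given points lie in $O$ with probability at most $\rho^2$, and three with probability at most $\rho^3$.

Fix $n$, and put $m=1/v_n$ and $\pi(z)=\P(T_z\le n)$. Counting visits of $z+S$ to the origin gives
\[
\sum_{j<n}p_j(z)\le\pi(z)G_n\le\sum_{j<2n}p_j(z).
\]
In particular, $\sum_z\pi(z)\le2m$. Let $K=\#\{z\in O\setminus\{0\}:T_z\le n\}$. For every $j$,
\[
\sum_zp_j(z)\,\P(0,z\in O)=\E\Big(\sum_{y\in O}\mu^{*j}(y)\Big)^2\ge\rho^2 .
\]
Hence $\E[K;\,0\in O]\ge m\rho^2-\rho$.

Next consider the probability that the paths from $0,z,z'$ have all met by level $n$, summed over distinct non-zero $z,z'$. Up to a factor $3$, we may assume that the paths from $0$ and $z$ are the first to meet. Until then the three walks are independent. Summing over $z'$, the relative position of the third walk at that level is therefore weighted by at most counting measure. So the sum is at most $3(\sum_z\pi(z))^2\le12m^2$, and
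\[
\E[K^2;\,0\in O]\le2m\rho^2+12m^2\rho^3 .
\]

If $m\rho\ge2$, Cauchy--Schwarz now gives $\P(0\in O,\,K\ge1)\ge\rho/52$. By translation invariance,
\[
\rho_{k+n}=\E\Big[\frac1{1+K};\,0\in O\Big]\le\Big(1-\frac1{104}\Big)\rho_k\qquad\text{whenever }\rho_k\ge2v_n .
\]
Lemma~\ref{iter}, with $b_n=v_n$, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{test}]
Let $L(x)=\E\min(\zeta^2,x^2)$. For $x\ge1$ this is comparable to $\E\min(\xi^2,x^2)$. One bound is the triangle inequality, and the other follows by conditioning on an atom of the second sample. By Theorem~\ref{main}, we must show that $\sum u_n^2<\infty$ if and only if $\int_1^\infty dx/(xL(x))<\infty$.

Let $E_j=B(4^{-j})$, let $\ell_j$ be its length, and put $\beta_j=2^j\ell_j$. Then
\[
\sum_nu_n^2=\iint\frac1{1-\chi(\theta)\chi(\theta')}\asymp\iint\frac1{\max(\psi(\theta),\psi(\theta'))}\asymp\sum_{j\ge0}\beta_j^2 .
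\]
We have $\psi(\theta)\le2\theta^2L(1/|\theta|)$, and this bound increases with $|\theta|$. Hence $\sum u_n^2\gtrsim\int_1^\infty dx/(xL(x))$.

Conversely, suppose that the integral converges, and consider large $j$. By (\ref{double}), $\beta_j$ is non-increasing. If $\ell_j>\frac52\ell_{j+1}$, then $\beta_{j+1}<\frac45\beta_j$. So the sum of $\beta_j^2$ over such $j$ is finite.

For the other $j$, the symmetric compact set $E=E_{j+1}$ satisfies $E+E\subset E_j$, and hence $|E+E|\le\frac52|E|$. Ruzsa's inequality~\cite{Ru} states that
\[
|E+E|\ge\min\big(3|E|,\ |E|+\operatorname{diam}E\big).
\]
It follows that $\operatorname{diam}E\le\frac32|E|$. Then $E$ meets $E+y$ whenever $|y|\le r:=|E|/4$, so $\psi\le4^{-j}$ on $[-r,r]$. Averaging over this interval,
\[
4^{-j}\ge\E\Big[1-\frac{\sin r\zeta}{r\zeta}\Big]\gtrsim r^2L(1/r).
\]
Since $\ell_j/10\le r\le\ell_j$, we get $\beta_j^2\lesssim1/L(1/\ell_j)$. Finally, $1/\ell_j\gtrsim2^j$ and $L$ is non-decreasing, so these terms are also summable.
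\end{proof}

\end{document}
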